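\documentclass[11pt]{amsart}
\usepackage[hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\La}{{\textstyle\bigwedge}}

\title{Flows on Graphs and the Homology of the Torelli Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
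The Johnson homomorphism induces a map $\psi_n:H_n(\I_g^1,\Q)\to\La^n(\La^3H)$, where $\I_g^1$ is the Torelli group of a genus $g$ surface with one boundary component and $H$ is the first rational homology of the surface. Lindell showed that the image contains all subrepresentations of top weight when $g\ge 3n$, and by work of Gaifullin and of Kupers and Randal-Williams the image is known when $g\ge 4n+4$.

We prove that the image contains all subrepresentations of top weight as soon as $g\ge n+2$, using abelian cycles associated to graphs. We also obtain exact multiplicities in lower weights, which give the entire image for $g\ge 3n$, and we determine which part of it comes from abelian cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Torelli group}
Let $S_g$ be a closed oriented surface of genus $g$, let $S_g^1$ be the complement of an open disk in it, and let $\Gamma_g$ and $\Gamma_g^1$ be their mapping class groups. Homology and cohomology have rational coefficients throughout, and $H:=H_1(S_g)$. The \textit{Torelli groups} $\I_g$ and $\I_g^1$ consist of the mapping classes that induce the identity on $H$. Because of the extension
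$$1\to\I_g^1\to\Gamma_g^1\to\Sp_{2g}(\Z)\to1,$$
each $H_n(\I_g^1)$ is a representation of $\Sp_{2g}(\Z)$.

\subsection{The Johnson homomorphism}
Johnson's homomorphism $\tau:\I_g^1\to\La^3H$ \cite{Joh} induces equivariant maps
$$\psi_n:H_n(\I_g^1)\to\La^n\left(\La^3H\right).$$
Building on work of Sakasai \cite{Sak} and of Church and Farb \cite{CF}, Lindell \cite{Lin} found large subrepresentations of $\im(\psi_n)$ by evaluating $\psi_n$ on abelian cycles of bounding pair maps. His first main theorem says that for $g\ge3n$ the image contains every irreducible subrepresentation of the largest possible weight, which is $3n$.

The stable homology has since been computed. Gaifullin \cite{Gai} proved that $H_n(\I_g^1)$ is a finite dimensional algebraic representation for $g\ge n+2$. Combined with the work of Kupers and Randal-Williams \cite{KRW}, this determines $H_n(\I_g^1)$, and shows that $\psi_n$ is injective, for $g\ge4n+4$ \cite[Section 1.3]{Gai}. The invariant part is known for $3n\le 2g-2$ \cite[Section 1.4]{Gai}. This leaves two questions.

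\medskip
\textbf{Question 1.} Which of the stable classes are already present when $n+2\le g<4n+4$?

\medskip
\textbf{Question 2.} Which classes are linear combinations of abelian cycles?

\subsection{Representations}
For a partition $\lambda$ we write $|\lambda|$ for the sum and $\ell(\lambda)$ for the number of its parts, and $\bS_\lambda$ for its Schur functor. If $\ell(\lambda)\le g$, then $V_\lambda$ denotes the corresponding irreducible representation of $\Sp(H)$, and we say that $V_\lambda$ has \textit{weight} $|\lambda|$. By Zariski density, an $\Sp_{2g}(\Z)$-subrepresentation of $\La^n(\La^3H)$ is preserved by $\Sp(H)$. Its irreducible summands have weights of the form $3n-2k$ with $k\ge0$.

\subsection{Results}
Our main theorem extends Lindell's to the whole range in which Gaifullin proves finite dimensionality.

\begin{theorem}\label{thm1}
Let $n\ge1$ and $g\ge n+2$. Then every irreducible subrepresentation of $\La^n(\La^3H)$ of weight $3n$ lies in $\im(\psi_n)$. In fact, it lies in the span of the images of abelian cycles.
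\end{theorem}

By naturality the same holds for surfaces with a marked point, and for closed surfaces with $(\La^3H)/H$ in place of $\La^3H$.

\begin{remark}
A lower bound on $g$ that is linear in $n$ is necessary. The weight $3n$ part of $\La^n(\La^3H)$ is nonzero for $n\le\binom g3$, and it injects into $\La^n((\La^3H)/H)$. Since $\I_g$ has cohomological dimension $3g-5$ \cite{BBM}, the conclusion of the theorem fails for $3g-5<n\le\binom g3$. We do not claim that $n+2$ is optimal, but the cycles that we use exist only for $g\ge n+1$.
\end{remark}

To describe the lower weights, let $\mathcal K$ be the set of pairs $(j,r)$ of non-negative integers such that $2j+r-2>0$, and such that $j$ is odd if $r=0$. For a vector space $U$, let $\cP(U)$ be the free graded commutative algebra on
$$\bigoplus_{(j,r)\in\mathcal K}\La^rU,\qquad\text{with the summand $(j,r)$ in degree }2j+r-2.$$
Let $\cP_\ab(U)$ be its quotient by the generators with $j\ge2$. We denote the multiplicities of $\bS_\lambda$ in the degree $n$ parts of these two functors by $m_n(\lambda)$ and $m_n^\ab(\lambda)$. The numbers $m_n(\lambda)$ are the stable multiplicities found in \cite{KRW}.

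\begin{theorem}\label{thm2}
Let $n\ge1$ and $|\lambda|=3n-2k$ with $k\ge0$. Suppose that
\begin{equation}\label{eqRange}
g\ge\max\{n+2,\ell(\lambda)\}+4k\qquad\text{or}\qquad g\ge3n.
\end{equation}
Then $V_\lambda$ has multiplicity exactly $m_n(\lambda)$ in $\im(\psi_n)$.
\end{theorem}

Thus the decomposition of $\im(\psi_n)$ is independent of $g$ for $g\ge3n$. This bound is sharp, as $m_n(1^{3n})=1$.

\begin{remark}
The method of \cite{KRW}, together with \cite{Gai} and Boldsen's stability theorem \cite{Bol}, applies when $2g\ge3n+|\lambda|+2$, and we use it in Lemma \ref{lemNonzero}. The case $g\ge3n$ of Theorem \ref{thm2} could also be deduced from this method and Lindell's theorem. Near the top weight, however, the method needs $g$ to be about $3n$. It is the first range in \eqref{eqRange} that depends on Theorem \ref{thm1}.
\end{remark}

Our last result concerns Question 2. Let $B_n\subseteq H_n(\I_g^1)$ be the span of all abelian cycles, and let $A_n\subseteq B_n$ be the span of those given by disjoint bounding pairs.

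\begin{theorem}\label{thm3}
Under the hypotheses of Theorem \ref{thm2}, $V_\lambda$ has multiplicity exactly $m_n^\ab(\lambda)$ in $\psi_n(B_n)$. Moreover, $\psi_n(A_n)=\psi_n(B_n)$ for $g\ge3n$, and $A_n=B_n$ for $g\ge4n+4$.
\end{theorem}

For $g\ge 3n$, this replaces the upper and lower bounds for $\psi_n(A_n)$ in \cite{Lin} by an equality. The table shows what abelian cycles miss in low degrees.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$n$ & $\im(\psi_n)/\psi_n(B_n)$ for $g\ge3n$\\
\hline
$1,2$ & $0$\\
$3$ & $V_1$\\
$4$ & $V_0\oplus V_2\oplus V_{1^2}^{\oplus2}\oplus V_{2,1^2}\oplus V_{1^4}$\\
\hline
\end{tabular}
\end{center}

For every $n\ge3$ and $g\ge 3n$, the generator $(2,n-2)$ contributes $V_{1^{n-2}}$ to this quotient. So abelian cycles do not span $H_n(\I_g^1)$ in this range.

\subsection{Structure of the paper}
Section \ref{secRep} collects the representation theory that we need. In Section \ref{secAC} we associate abelian cycles to graphs, which reduces Theorem \ref{thm1} to a statement about flows. That statement is proved in Section \ref{secThm1}, which is the core of the paper. Sections \ref{secThm2} and \ref{secThm3} contain the proofs of Theorems \ref{thm2} and \ref{thm3}. No stability or finiteness theorem is used before Section \ref{secThm2}.

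\section{Schur--Weyl duality and Lagrangian subspaces}\label{secRep}

The facts below can be found in \cite[Chapters 4, 6, 15 and 17]{FH}.

Let $L$ have basis $a_1,\ldots,a_g$. A subrepresentation of a polynomial representation of $\GL(L)$ is preserved by all endomorphisms of $L$. The highest weight vector of $\bS_\lambda(L)$ involves only $a_1,\ldots,a_{\ell(\lambda)}$. Its translates span $\bS_\lambda(L)$ already under the group $U^-$ of maps of the form $a_i\mapsto a_i+\sum_{j>i}c_{ij}a_j$. A partition of $|\lambda|$ with at most $g$ parts occurs as a torus weight of $\bS_\lambda(L)$ exactly when $\lambda$ dominates it. In particular, a polynomial representation of degree $N$ is generated by any one of its \textit{balanced} weight spaces, meaning those whose weight has all entries equal to $\lfloor N/g\rfloor$ or $\lceil N/g\rceil$.

Let $\sigma_\nu$ be the irreducible representation of the symmetric group $\Sigma_{|\nu|}$ indexed by $\nu$, and let $\nu'$ be the transpose of $\nu$. Schur--Weyl duality, twisted by the sign character, gives
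\begin{equation}\label{eqSW}
\left(\La^3L\right)^{\otimes m}\cong\bigoplus_{|\nu|=3m}\bS_{\nu'}(L)\otimes\sigma_\nu^{\Sigma_3\times\cdots\times\Sigma_3}.
\end{equation}

Now let $a_1,b_1,\ldots,a_g,b_g$ be a symplectic basis of $H$, so that $L\subset H$ is Lagrangian. The space $H^{\otimes r}$ is the direct sum of the traceless tensors and the span of the tensors obtained by inserting the symplectic form $\omega$ into elements of $H^{\otimes r-2}$. The traceless tensors are generated by $L^{\otimes r}$. If $N_L\subset\Sp(H)$ is the subgroup fixing $L$ pointwise, then $V_\lambda^{N_L}\cong\bS_\lambda(L)$. Hence, for any algebraic representation $V$, taking invariants is a bijection from $\Sp(H)$-subrepresentations of $V$ to $\GL(L)$-subrepresentations of $V^{N_L}$.

\begin{lemma}\label{lemTop}
An $\Sp(H)$-subrepresentation of $\La^n(\La^3H)$ that contains $\La^n(\La^3L)$ contains all irreducible subrepresentations of weight $3n$.
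\end{lemma}

\begin{proof}
The highest weight vector of such an irreducible has a torus weight whose entries add up to $3n$. It therefore involves none of the $b_i$.
\end{proof}

\section{Abelian cycles and flows on graphs}\label{secAC}

Commuting elements $f_1,\ldots,f_n\in\I_g^1$ define a homomorphism $\Z^n\to\I_g^1$. Their \textit{abelian cycle} is the image of the standard generator of $H_n(\Z^n)$, and by naturality $\psi_n$ sends it to $\tau(f_1)\wedge\cdots\wedge\tau(f_n)$.

\subsection{Spheres with four holes}
We use commutators of simply intersecting pairs instead of bounding pair maps. Their image under $\tau$ is known \cite{Chi}, and we include the short calculation. Oriented curves and their homology classes are denoted by the same letter.

\begin{lemma}\label{lemSIP}
Let $F$ be a sphere with four holes in the interior of $S_g^1$, with oriented boundary curves $c_1,\ldots,c_4$. Then there is an $f\in\I_g^1$ supported in $F$ such that $\tau(f)=\pm c_1\wedge c_2\wedge c_3$.
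\end{lemma}

\begin{proof}
If the complement of $F$ is disconnected, then $c_1\wedge c_2\wedge c_3=0$ and we take $f=1$. Otherwise, let $x,y\subset F$ be curves that cut off $c_1,c_2$ and $c_2,c_3$ respectively, and let $f=[T_x,T_y]$ be the commutator of the Dehn twists. Let $x'$ be a band sum of $c_1$ and $c_2$ outside $F$. Then $x$ and $x'$ bound a subsurface of genus one, which contains a curve $b$ crossing each of $c_1$ and $c_2$ once. Johnson's formula \cite{Joh} for the bounding pair map $h=T_xT_{x'}^{-1}$ gives $\tau(h)=\pm c_1\wedge b\wedge(c_1+c_2)$.

As $T_{x'}$ commutes with $T_x$ and $T_y$, we have $f=[h,T_y]\in\I_g^1$, so $\tau(f)=(1-T_y)\tau(h)$. The twist $T_y$ fixes the classes $c_i$ and sends $b$ to $b\pm(c_2+c_3)$, which gives the formula.
\end{proof}

\subsection{Flows}
Graphs are finite and connected, and may have loops and multiple edges. The \textit{genus} of a graph $G$ is its first Betti number. A \textit{flow} on $G$ with values in a vector space $L$ assigns a vector to each half-edge, in such a way that the two halves of an edge get opposite vectors and the vectors at each vertex add up to zero. Equivalently, it is an element of $H_1(G)\otimes L=\mathrm{Hom}(H^1(G),L)$.

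\begin{definition}
A \textit{type} is a finite family $\bd=(d_i)_{i\in I}$ with $d_i\in\{1,2,3\}$. Its \textit{cost} is $\sum_i(d_i-1)$, and we put $E_\bd(L):=\bigotimes_i\La^{d_i}L$. A \textit{graph of type} $\bd$ has distinct marked vertices indexed by $I$, where vertex $i$ has valence $d_i+1$. There is no condition on the other vertices. The \textit{tensor} of a flow on such a graph is
$$\bigotimes_{i\in I}p_{i,1}\wedge\cdots\wedge p_{i,d_i}\in E_\bd(L),$$
where $p_{i,1},\ldots,p_{i,d_i}$ are the values on any $d_i$ of the half-edges at vertex $i$. It is well defined up to sign. We let $Z_\bd^g(L)\subseteq E_\bd(L)$ be the span of the tensors of all flows on all graphs of type $\bd$ and genus $g$.
\end{definition}

The subspace $Z^g_\bd(L)$ is functorial in $L$ and compatible with permutations of $I$. We write $(3^n)$ for the type with $n$ entries equal to $3$.

\begin{proposition}\label{propGeom}
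For the Lagrangian $L\subset H$, the image of $Z^g_{(3^n)}(L)$ in $\La^n(\La^3H)$ is contained in $\psi_n(B_n)$.
\end{proposition}

\begin{proof}
Let $G$ have type $(3^n)$ and genus $g$. For each vertex take a sphere with one hole per half-edge, and join these spheres by one annulus per edge. The result is a closed oriented surface of genus $g$. The classes of the boundary curves of the spheres form a flow $c$, which is an isomorphism from $H^1(G)$ onto a Lagrangian. Remove a disk from one of the annuli, and identify the surface with $S_g^1$ so that this Lagrangian is $L$.

Lemma \ref{lemSIP}, applied at the marked vertices, gives $n$ elements of $\I_g^1$ with disjoint supports. Up to sign, $\psi_n$ maps their abelian cycle to the image of the tensor of $c$. Every other $L$-valued flow on $G$ is obtained from $c$ by an endomorphism of $L$. These endomorphisms preserve $\psi_n(B_n)\cap\La^n(\La^3L)$, because it is a $\GL(L)$-subrepresentation.
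\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secThm1}

By Lemma \ref{lemTop} and Proposition \ref{propGeom}, Theorem \ref{thm1} is a consequence of the following statement.

\begin{theorem}\label{thmFlows}
If $\dim L=g\ge n+2$, then $Z^g_{(3^n)}(L)=(\La^3L)^{\otimes n}$.
\end{theorem}

The idea is to remove one basis vector at a time. In a monomial of degree less than $3g$ some basis vector occurs at most twice, and such a vector can be removed at the price of one unit of genus. Doing so turns factors $\La^3L$ into factors $\La^2L$. If too many of these accumulate, the degree is no longer less than three times the dimension. We prevent this by ordering the factors so that only boundedly many of them are involved at each step.

In this section $L$ is any vector space with basis $a_1,\ldots,a_g$. We put $v=a_g$ and $L'=\langle a_1,\ldots,a_{g-1}\rangle$. For $u\in L$, we write $u_i$ for the operation of wedging with $u$ in the $i$th tensor factor.

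\subsection{Three operations on graphs}

\begin{lemma}\label{lemMoves}
Let $g\ge3$ and let $\bd$ be a type. Then
\begin{enumerate}[(a)]
\item $Z_\bd^{g-1}(L')\otimes L'\subseteq Z_{(\bd,1)}^{g-1}(L')$,
\item $u_iu_jZ_{\bd^-}^{g-1}(L')\subseteq Z_\bd^g(L)$ for all $u\in L$, whenever $\bd^-$ is a type obtained from $\bd$ by lowering the entries in two distinct positions $i,j$ by one,
\item $Z_\bd^{g-1}(L')\otimes\La^3L\subseteq Z_{(\bd,3)}^g(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a graph of genus $g-1$, the flows whose values span $L'$ are Zariski dense among all $L'$-valued flows. It is therefore enough to consider the tensor $T$ of such a flow.

(a) Placing a marked vertex in the middle of an edge with value $p$ gives the tensor $\pm T\otimes p$.

(b) Join the vertices $i$ and $j$ by a new edge, and add $\epsilon u$ to the flow along a cycle that passes through this edge once. The new tensor is a polynomial in $\epsilon$ of the form $\pm\epsilon^2u_iu_jT+O(\epsilon^3)$. All its values lie in $Z^g_\bd(L)$, and hence so do its coefficients.

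(c) Choose two distinct edges, with values $p$ and $q$, and an embedded path between their midpoints. Identify the midpoints to a new marked vertex. This raises the genus by one and closes the path to a cycle, along which we add $\epsilon u$. For suitable choices of signs, the values at the new vertex are $p$, $-p+\epsilon u$, $q$ and $-q-\epsilon u$. The new tensor is thus $\pm\epsilon\,T\otimes(u\wedge p\wedge q)+O(\epsilon^2)$. The elements $u\wedge p\wedge q$ span $L\wedge\La^2L'=\La^3L$.
\end{proof}

In small genus these operations suffice on their own.

\begin{lemma}\label{lemSmall}
Let $2\le g\le7$, and let $\bd$ have entries in $\{2,3\}$ and cost at most $2g-4$. Then $Z_\bd^g(L)=E_\bd(L)$.
\end{lemma}

\begin{proof}
Let $N=\sum d_i$, so that $N\le4g-8<3g$. Suppose first that $N\le g$, which includes the case $g=2$. Join each marked vertex $i$ to a single unmarked vertex by $d_i+1$ edges, and add $g-N$ loops at the unmarked vertex. Every monomial is the tensor of a flow on this graph.

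If $g<N<3g$, then a balanced weight has an entry equal to $2$. So $E_\bd(L)$ is generated by monomials $v_iv_jy$ with $y\in E_{\bd^-}(L')$. The type $\bd^-$ has cost at most $2(g-1)-4$. By induction on $g$, and Lemma \ref{lemMoves}(a) for the entries equal to $1$, we have $y\in Z_{\bd^-}^{g-1}(L')$. Now apply Lemma \ref{lemMoves}(b).
\end{proof}

\subsection{Tensors of slow growth}
We define subfunctors $M_m\subseteq(\La^3)^{\otimes m}$ recursively. Let $M_0=\Q$, and let $M_m$ be the sum of the $\bS_\lambda$-isotypic components of $M_{m-1}\otimes\La^3$ with $\ell(\lambda)\le m+7$.

\begin{lemma}\label{lemWindow}
Let $m\ge0$ and $g=m+7$, and let $\bd$ have entries in $\{2,3\}$ and cost $10$. Then
$$M_m(L)\otimes E_\bd(L)\subseteq Z^g_{(3^m,\bd)}(L).$$
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being part of Lemma \ref{lemSmall}. Let $m\ge1$, and let $\be=(3,\bd)$, which has cost $12$. The left-hand side is $X:=M_{m-1}(L)\otimes E_\be(L)$. It is a polynomial representation of degree at most $3m+20<3g$. Denote the right-hand side by $Z$.

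We claim that $X$ is generated by the tensors $x\otimes y$ where $x\in M_{m-1}(L')$ and $y$ is a monomial containing $v$ at most twice. If not, all these tensors vanish in some irreducible quotient $\bS_\lambda(L)$ of $X$. The bound on the degree gives $\lambda_g\le2$. Let $\xi:X\to\Q$ be the quotient map followed by the coefficient of the highest weight vector. This functional is nonzero and $U^-$-invariant, and it vanishes on all torus weight spaces except that of $\lambda$. The highest weight vectors of $M_{m-1}(L)$ lie in $M_{m-1}(L')$, since their partitions have at most $m+6=g-1$ parts, and their $U^-$-translates span $M_{m-1}(L)$. Hence $\xi(x\otimes y)\ne0$ for such a vector $x$ and some monomial $y$. This monomial contains $v$ exactly $\lambda_g\le2$ times, which is a contradiction.

It remains to show that these generators lie in $Z$. The induction hypothesis and Lemma \ref{lemMoves}(a) and (b) give
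\begin{equation}\label{eqTwice}
x\otimes u_iu_jy'\in Z\qquad\text{for all }u\in L,\ i\ne j\text{ and }y'\in E_{\be^-}(L').
\end{equation}
This covers the case where $y$ contains $v$ twice. Next suppose that $v$ does not occur in $y$, or occurs only in one factor $\La^3L$. Deleting an entry $3$ from $\be$ leaves a type of cost $10$, so $x\otimes y\in Z$ by induction and Lemma \ref{lemMoves}(c).

Finally, suppose that $v$ occurs only in a factor $\La^2L$, in position $i$. Choose a position $j$ where $\be$ has entry $3$, and write $y=v_iq_jy'$ with $q\in L'$ and $y'\in E_{\be^-}(L')$. Polarizing \eqref{eqTwice} in $u$ shows that
$$x\otimes v_iq_jy'+x\otimes q_iv_jy'\in Z.$$
The second term lies in $Z$ by the previous case, and hence so does the first.
\end{proof}

The other ingredient is that, up to reordering the factors, every tensor is a sum of tensors of slow growth.

\begin{lemma}\label{lemOrder}
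If $\dim L=n+2$, then $(\La^3L)^{\otimes n}$ is spanned by the $\Sigma_n$-translates of $M_n(L)$.
\end{lemma}

Its proof is a calculation with symmetric groups, which we postpone to the end of the section.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thmFlows}, assuming Lemma \ref{lemOrder}]
Applying a linear functional to the last factor maps $Z^g_{(3^n)}(L)$ into $Z^g_{(3^{n-1})}(L)$, since we may forget that a vertex is marked. It therefore suffices to treat $g=n+2$. For $n\le5$ we use Lemma \ref{lemSmall}. For $n>5$, Lemma \ref{lemWindow} with $m=n-5$ and $\bd=(3^5)$ gives
$$M_n(L)\subseteq M_{n-5}(L)\otimes\left(\La^3L\right)^{\otimes5}\subseteq Z^g_{(3^n)}(L).$$
The last space is preserved by $\Sigma_n$, so Lemma \ref{lemOrder} finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lemOrder}}
Let $\nu$ be a partition of $N$ with at most $p$ parts, and put $l_i=\nu_i-i$. If the last box of row $i$ can be removed, call the resulting partition $\nu^{(i)}$. Summing over these rows, define
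$$R_\nu(z):=z-\sum_i\frac{N\dim\sigma_{\nu^{(i)}}/\dim\sigma_\nu}{z-l_i}.$$
The numerators are positive, and by the branching rule they add up to $N$. We have the classical factorization (compare \cite{Ker})
\begin{equation}\label{eqR}
R_\nu(z)=(z+p)\prod_{i=1}^p\frac{z-l_i-1}{z-l_i}.
\end{equation}
Indeed, both sides are $z+O(1/z)$ at infinity, and their residues agree by the Frobenius formula $\dim\sigma_\nu=N!\prod_{i<j}(l_i-l_j)/\prod_i(l_i+p)!$.

Now let $N=3m>0$ and divide $\{1,\ldots,N\}$ into $m$ blocks of size three. We extend scalars to $\mathbb R$ and give $\sigma_\nu$ an invariant inner product. Let $f\in\sigma_\nu$ be a unit vector fixed by $\Sigma_3\times\cdots\times\Sigma_3$. For a block $A$ and a partition $\mu$ of $N-3$, let $f_{A,\mu}$ be the $\sigma_\mu$-isotypic component of $f$ for the group of permutations of the complement of $A$. Put
$$w(\mu):=\sum_A\|f_{A,\mu}\|^2,\qquad\text{so that}\qquad\sum_\mu w(\mu)=m.$$
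We say that $\mu$ \textit{occurs} if $w(\mu)>0$. In that case the numbers $r_i:=\nu_i-\mu_i$ are non-negative and add up to $3$.

\begin{lemma}\label{lemIdentity}
For every such $f$ we have
\begin{equation}\label{eqIdentity}
\sum_\mu w(\mu)\prod_i\frac{z-l_i+r_i}{z-l_i}=m+z-R_\nu(z).
\end{equation}
\end{lemma}

\begin{proof}
The Jucys--Murphy elements $J_b=\sum_{a<b}(a\ b)$ act diagonally in the Young basis of $\sigma_\nu$. The eigenvalue of $J_b$ on a standard tableau is the content (column minus row) of the box containing $b$; see \cite{OV}. Let $G_b=(z-J_b)^{-1}$ and consider the block $A=\{N-2,N-1,N\}$. Telescoping along the rows, we see that
$$\Pi:=(1+G_{N-2})(1+G_{N-1})(1+G_N)$$
multiplies $f_{A,\mu}$ by $\prod_i(z-l_i+r_i)/(z-l_i)$.

For $s_b=(b-1\ \,b)$, the relation $s_bJ_b=J_{b-1}s_b+1$ gives $G_{b-1}(s_b+G_b)=s_bG_b$. Since $s_N$ fixes $f$ and $s_{N-1}$ fixes $(1+G_N)f$, it follows that
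$$G_{N-1}(1+G_N)f=s_NG_Nf,\qquad G_{N-2}(1+G_{N-1})(1+G_N)f=s_{N-1}s_NG_Nf.$$
With $X_b=\sum_{a\ne b}(a\ b)$ we get
$$\Pi f=f+(1+s_N+s_{N-1}s_N)G_Nf=f+\sum_{b\in A}(z-X_b)^{-1}f.$$
The corresponding formula for any other block follows by relabelling. Take the inner product with $f$ and sum over the blocks. The element $\sum_{b=1}^N(z-X_b)^{-1}$ is central, so it acts on $\sigma_\nu$ by the scalar $N\,\mathrm{tr}(G_N)/\dim\sigma_\nu=z-R_\nu(z)$.
\end{proof}

Call a partition $\nu$ of $3m$ \textit{admissible} if $\nu_1\le m+7$ and $\nu_1+\nu_2\le2m+11$.

\begin{lemma}\label{lemStep}
If $\nu$ is admissible, then for every $f$ some admissible $\mu$ occurs.
\end{lemma}

\begin{proof}
The partition $\mu$ is admissible exactly when
$$r_1\ge\nu_1-m-6\qquad\text{and}\qquad r_1+r_2\ge\nu_1+\nu_2-2m-9.$$
If $\nu_i>\nu_{i+1}$, then the right-hand side of \eqref{eqIdentity} has a pole at $l_i$, so some $\mu$ with $r_i\ge1$ occurs. This settles the case $\nu_1+\nu_2\le2m+10$, as follows. If $\nu_1=m+7$, we take $i=1$. If $\nu_1\le m+6$ and $\nu_1+\nu_2=2m+10$, then $\nu_2\ge m+4>\nu_3$ and we take $i=2$. Otherwise every $\mu$ that occurs is admissible.

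From now on let $\nu_1+\nu_2=2m+11$, and assume that no admissible $\mu$ occurs. The partition $\rho=(\nu_3,\nu_4,\ldots)$ has size $m-11$, so $l_i\le m-14$ for $i\ge3$. Put
$$R(z)=R_\rho(z+2),\qquad q_\mu(z)=\prod_{i\ge3}\left(1+\frac{r_i}{z-l_i}\right).$$
The poles of $R$ are among the $l_i$ with $i\ge3$. For $t\ge0$ the definitions therefore give
\begin{equation}\label{eqBounds}
R(m+t)>\frac{t+13}{t+14}\,m+t+2,\qquad1\le q_\mu(m+t)\le\left(\frac{t+15}{t+14}\right)^{3-r_1-r_2}.
\end{equation}
Multiplying \eqref{eqIdentity} by $(z-l_1)(z-l_2)$ and using \eqref{eqR}, we obtain
\begin{multline}\label{eqCleared}
\sum_\mu w(\mu)(z-l_1+r_1)(z-l_2+r_2)q_\mu(z)\\
=(m+z)(z-l_1)(z-l_2)-(z-l_1-1)(z-l_2-1)R(z).
\end{multline}
There are two cases.

\textit{Case 1: $(\nu_1,\nu_2)=(m+6,m+5)$.} Here $l_1=m+5$ and $l_2=m+3$, and every $\mu$ that occurs has $r_1+r_2\le1$. At $z=m+3$, equation \eqref{eqCleared} reads
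$$\sum_\mu w(\mu)(2-r_1)r_2\,q_\mu(m+3)=3R(m+3).$$
By \eqref{eqBounds}, the left-hand side is at most $2(18/17)^2m$ and the right-hand side exceeds $48m/17$. This is impossible.

\textit{Case 2: $(\nu_1,\nu_2)=(m+7,m+4)$.} Here $l_1=m+6$ and $l_2=m+2$, and every $\mu$ that occurs has $r_1=0$ or $(r_1,r_2)=(1,0)$. Terms of the second kind vanish at $z=m+2$ and at $z=m+5$. At these two points \eqref{eqCleared} and \eqref{eqBounds} give
\begin{align*}
\sum_{r_1=0}w(\mu)\,4r_2\,q_\mu(m+2)&=5R(m+2)>\tfrac{75}{16}m,\\
\sum_{r_1=0}w(\mu)(3+r_2)\,q_\mu(m+5)&=3(2m+5)-4R(m+5)<\tfrac{42}{19}m.
\end{align*}
For $r_2=0,1,2,3$ we have $4r_2(17/16)^{3-r_2}\le2(3+r_2)$. So, by \eqref{eqBounds}, the first sum is at most twice the second. This is impossible, since $75/16>84/19$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemOrder}]
Let $T_m\subseteq(\La^3)^{\otimes m}$ be the subfunctor given by the terms of \eqref{eqSW} with $\nu$ admissible. Consider the span of the $\Sigma_m$-translates of $T_{m-1}\otimes\La^3$. Its multiplicity space for $\bS_{\nu'}$ is the span of all vectors $f_{A,\mu}$ with $\mu$ admissible. A unit vector $f\in\sigma_\nu^{\Sigma_3\times\cdots\times\Sigma_3}$ orthogonal to this space would have $w(\mu)=0$ for all admissible $\mu$. If $\nu$ is admissible, Lemma \ref{lemStep} rules this out. Hence
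$$T_m\subseteq\Sigma_m\cdot\left(T_{m-1}\otimes\La^3\right).$$
We deduce by induction that $T_m\subseteq\Sigma_m\cdot M_m$. Indeed, the induction hypothesis gives $T_m\subseteq\Sigma_m\cdot(M_{m-1}\otimes\La^3)$, and every $\bS_{\nu'}$ in $T_m$ has $\ell(\nu')=\nu_1\le m+7$.

If $\dim L=n+2$, then all nonzero terms of \eqref{eqSW} for $m=n$ have $\nu_2\le\nu_1\le n+2$. They are thus admissible, and $T_n(L)=(\La^3L)^{\otimes n}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{secThm2}

We now pass to cohomology. Let $\cR^n\subseteq H^n(\I_g^1)$ be the image of the dual of $\psi_n$, so that $\cR^n\cong\im(\psi_n)^*$. We first bound the algebra $\cR$ from above. We then detect the generators of $\cP$ one at a time and multiply the resulting cycles, as in \cite{Lin}. Katada \cite{Kat} uses a similar strategy for automorphism groups of free groups.

\subsection{Twisted Miller--Morita--Mumford classes}
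Let $\pi:E\to B\I_g^1$ be the universal $S_g$-bundle, with vertical Euler class $e$ and with the section given by the fixed disk. Each $v\in H^1(S_g)$ has a unique extension $\tilde v\in H^1(E)$ that vanishes on the section. For $2j+r-2>0$ put
$$\kappa_j(v_1,\ldots,v_r):=\pi_!(e^j\tilde v_1\cdots\tilde v_r)\in H^{2j+r-2}(\I_g^1).$$
This is equivariant and alternating in the $v_i$. For $r=0$ it is the Miller--Morita--Mumford class $e_{j-1}$, which vanishes on $\I_g^1$ if $j$ is even \cite{Mor}. For $j=0$ it is dual to the higher Johnson map $\tau_{r-2}:H_{r-2}(\I_g^1)\to\La^rH$ studied in \cite{CF}, where $\tau_1$ is induced by $\tau$.

We use the contraction formulas of Kawazumi and Morita \cite{KM}, in the form given in \cite{KRW}. If $\{x_i\}$ and $\{x_i^\#\}$ are dual bases of $H^1(S_g)$, and $\mathbf v,\mathbf w$ are lists of vectors, then in every genus the classes of positive degree satisfy
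\begin{equation}\label{eqContract}
\sum_i\kappa_j(\mathbf v,x_i)\kappa_{j'}(x_i^\#,\mathbf w)=\pm\kappa_{j+j'}(\mathbf v,\mathbf w),\qquad\sum_i\kappa_j(\mathbf v,x_i,x_i^\#)=\pm\kappa_{j+1}(\mathbf v).
\end{equation}
In particular, all these classes lie in $\cR$. A linear map $\phi:U\to H^1(S_g)$ thus defines an algebra map $\Theta_\phi:\cP(U)\to\cR$, which sends $u_1\wedge\cdots\wedge u_r$ in the summand $(j,r)$ to $\kappa_j(\phi u_1,\ldots,\phi u_r)$. We call $\phi$ \textit{isotropic} if its image is. Fix a Lagrangian $W\subset H^1(S_g)$, and write $\Theta$ for the map given by its inclusion.

\begin{lemma}\label{lemUpper}
For any subrepresentation $Y\subseteq H_n(\I_g^1)$, the multiplicity of $V_\lambda$ in $\psi_n(Y)$ equals that of $\bS_\lambda(W)$ in $\cP^n(W)/\{p:\langle\Theta(p),Y\rangle=0\}$.
\end{lemma}

\begin{proof}
Multiplying $n$ classes $\kappa_0(v_1,v_2,v_3)$ gives a surjection $H^1(S_g)^{\otimes3n}\to\cR^n$. By Section \ref{secRep}, its source is generated by the tensors obtained by inserting copies of $\omega$ into tensor powers of $W$. By \eqref{eqContract}, these tensors are mapped into $\Theta(\cP^n(W))$. So this $\GL(W)$-subrepresentation of $(\cR^n)^{N_W}$ generates $\cR^n$, and it must be all of $(\cR^n)^{N_W}$. The lemma follows, because $\psi_n(Y)$ is dual to the quotient of $\cR^n$ by the annihilator of $Y$, and each $V_\lambda$ is self-dual.
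\end{proof}

\subsection{Detecting the generators}
For $(j,r)\in\mathcal K$, let $d=2j+r-2$ and
$$\gamma(j,r):=\begin{cases}d+2&\text{if }j\le1,\\3j+2r-2&\text{if }j\ge2.\end{cases}$$
Since $(3d-r)/2=3j+r-3$, we have
\begin{equation}\label{eqGamma}
\gamma(j,r)\le3d,\qquad\text{and}\qquad\gamma(j,r)\le4\cdot\frac{3d-r}{2}\ \text{ unless }(j,r)=(0,3).
\end{equation}

\begin{lemma}\label{lemNonzero}
In genus $g=\gamma(j,r)$ there are $v_1,\ldots,v_r$ spanning an isotropic subspace such that $\kappa_j(v_1,\ldots,v_r)\ne0$. If $j\le1$, this class can be taken to be nonzero on $A_d$.
\end{lemma}

\begin{proof}
Let $j\le1$. By \cite[Section 3]{CF}, there are $d$ disjoint nested bounding pairs in genus $d+2$ whose abelian cycle is sent by $\tau_d$ to $\pm a_1\wedge b_1\wedge a_3\wedge\cdots\wedge a_{d+2}$. This cycle pairs nontrivially with $\kappa_0(a_1^*+a_2^*,b_1^*-b_2^*,a_3^*,\ldots,a_{d+2}^*)$. By \eqref{eqContract}, it also pairs nontrivially with $\kappa_1(a_3^*,\ldots,a_{d+2}^*)$.

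For $j\ge2$ we follow the argument of \cite{KRW} and keep track of the range. We have $3d=2g-r-2$ and $d\le g-2$. Let $\mathcal M=H^*(\Gamma_g^1,H^{\otimes r})$, and let $\mathcal B=\Q[e_1,e_3,\ldots]$, which we identify as usual with the stable cohomology of $\Sp_{2g}(\Z)$. We use three results.
\begin{enumerate}[(i)]
\item The group $\mathcal M^i$ is stable for $3i\le2g-r-2$ \cite{Bol}. Stably, $\mathcal M$ is a free $\Q[e_1,e_2,\ldots]$-module. A basis is indexed by the set partitions of $\{1,\ldots,r\}$ with a label $j'\ge0$ on each part, where singletons have $j'\ge1$. The basis element is the product of the corresponding classes $\kappa_{j'}$, regarded as twisted classes of $\Gamma_g^1$ \cite{Kaw,MW}.
\item The representation $H^q(\I_g^1)$ is finite dimensional and algebraic for $q\le g-2$ \cite{Gai}.
\item For $V$ algebraic and $p\le g-1$ we have $H^p(\Sp_{2g}(\Z),V)\cong\mathcal B^p\otimes V^{\Sp(H)}$. This is Borel's theorem, with the range given in \cite{Tsh}.
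\end{enumerate}
By (i), $\mathcal M$ is a free $\mathcal B$-module through degree $d$. By (ii) and (iii), the Hochschild--Serre spectral sequence converging to $\mathcal M$ has $E_2^{p,q}=\mathcal B^p\otimes\mathcal N^q$ for $p+q\le d$, where $\mathcal N^q=(H^q(\I_g^1)\otimes H^{\otimes r})^{\Sp(H)}$.

We show by induction on $q<d$ that all of $\mathcal N^q$ lifts to $\mathcal M$. Lifts of a basis of $\mathcal N^{<q}$ are linearly independent modulo $\mathcal B^{>0}\mathcal M$, so by freeness they satisfy no $\mathcal B$-linear relation through degree $d$. A nonzero differential from $\mathcal N^q$ to column $s$ would give such a relation in degree $q+1$. Namely, it would express a nontrivial combination of these lifts with coefficients in $\mathcal B^s$ as a combination with coefficients in $\mathcal B^{>s}$. This completes the induction. It follows that the kernel of the restriction $\mathcal M^d\to\mathcal N^d$ is contained in $\mathcal B^{>0}\mathcal M$.

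If $r=0$, then $\kappa_j=e_{j-1}$ with $j-1$ even, which is not in $\mathcal B^{>0}\mathcal M$. If $r>0$, then $\kappa_j$ is a basis element in (i). It differs from its traceless component by classes obtained by inserting $\omega$. These lie in the submodule spanned by the basis elements that have a part of size two with label $0$. So the traceless component is not in $\mathcal B^{>0}\mathcal M$, and it restricts nontrivially to $\I_g^1$. The lemma follows, as traceless tensors are generated by $W^{\otimes r}$.
\end{proof}

\subsection{Proof of the theorem}
For a finite dimensional space $U$, let $D_h^n(U)\subseteq\cP^n(U)^*$ be the span of the functionals
$$p\mapsto\langle\Theta_\phi(p),z\rangle,\qquad z\in H_n(\I_h^1),\quad\phi:U\to H^1(S_h)\text{ isotropic}.$$
It is preserved by $\GL(U)$, so it is graded by the polynomial degree in $U$. We make $\cP(U)$ into a Hopf algebra by declaring the generators to be primitive. Its graded dual $\cP(U)^*$ is then a graded commutative algebra, whose space of indecomposables is dual to the space of generators of $\cP(U)$.

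\begin{lemma}\label{lemProduct}
We have $D_h^n(U)\cdot D_{h'}^{n'}(U)\subseteq D_{h+h'}^{n+n'}(U)$. In particular, $D^n_h(U)$ increases with $h$.
\end{lemma}

\begin{proof}
Boundary connected sum gives a map $\I_h^1\times\I_{h'}^1\to\I_{h+h'}^1$, and the sum of isotropic maps $\phi$ and $\phi'$ to the two summands is isotropic. The class $\Theta_{\phi+\phi'}(p)$ of a generator $p$ pulls back to $\Theta_\phi(p)\otimes1+1\otimes\Theta_{\phi'}(p)$. For $r>0$ this holds because the classes $\widetilde{\phi u}$ and $\widetilde{\phi'u'}$ are supported in different halves of the bundle. For $r=0$ it is the additivity of the Miller--Morita--Mumford classes \cite{Mor}. Hence the functional of $(z\times z',\phi+\phi')$ is the product of those of $(z,\phi)$ and $(z',\phi')$. For the last statement, take $n'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The annihilators of the spaces $D_g^n(U)$ form a subfunctor of $\cP^n$. Its value on $W$ is the kernel of $\Theta$, because every isotropic map $W\to H^1(S_g)$ is an endomorphism of $W$ followed by a symplectic transformation. By Lemma \ref{lemUpper}, we must show that this subfunctor does not contain $\bS_\lambda$. So let $\dim U=\ell(\lambda)$. It suffices to prove that $D_g^n(U)$ contains the dual of the part of $\cP^n(U)$ of polynomial degree $3n-2k$.

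Let $(j,r)\in\mathcal K$ have degree $d$, and let $C_{j,r}$ be the part of $D^d_{\gamma(j,r)}(U)$ of polynomial degree $r$. Since the functor $\La^r$ is simple, Lemma \ref{lemNonzero} shows that $C_{j,r}$ surjects onto the dual of the summand $(j,r)$ of the generators. Hence the spaces $C_{j,r}$ generate the algebra $\cP(U)^*$. Consider a product of their elements that has degree $n$ and polynomial degree $3n-2k$. By Lemma \ref{lemProduct} and \eqref{eqGamma} it lies in $D^n_{3n}(U)$. This proves the theorem for $g\ge3n$.

For the other range, suppose that $n'$ of the factors belong to $C_{0,3}$. The numbers $(3d-r)/2$ of the remaining factors add up to $k$, so by \eqref{eqGamma} their product lies in $D_{4k}^{n-n'}(U)$. The product of the $n'$ factors is a functional on the part of $\cP^{n'}(U)$ of polynomial degree $3n'$, which is $\La^{n'}(\La^3U)$. Let $h=\max\{n+2,\ell(\lambda)\}$, and embed $U$ in $\langle a_1^*,\ldots,a_h^*\rangle\subset H^1(S_h)$. By Theorem \ref{thm1}, the image of $\psi_{n'}$ in genus $h$ contains $\La^{n'}(\La^3\langle a_1,\ldots,a_h\rangle)$. So every such functional lies in $D_h^{n'}(U)$. The whole product therefore lies in $D^n_{h+4k}(U)\subseteq D_g^n(U)$.
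\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{secThm3}

What is still missing is an upper bound that applies to all abelian cycles. It is a twisted version of Morita's theorem that the Miller--Morita--Mumford classes vanish on amenable subgroups \cite{Mor2}, in the special case of abelian groups.

\begin{lemma}\label{lemVanish}
For $j\ge2$, the classes $\kappa_j(v_1,\ldots,v_r)$ pull back to zero under every homomorphism $\Z^n\to\I_g^1$.
\end{lemma}

\begin{proof}
It is enough to show that $e^2=0$ in the rational cohomology of the total space of the induced $S_g$-bundle. This depends only on the homomorphism to $\Gamma_g$, and we may pass to a subgroup of finite index. By the structure theorem for abelian subgroups \cite{BLM}, we may then assume the following. The surface is cut by a union of disjoint circles $C$ into pieces $F_1,\ldots,F_s$, some of which may be annuli. For each $i$ there is a diffeomorphism $f_i$ supported in the interior of $F_i$, and the homomorphism factors through the map $\Z^s\to\Gamma_g$ given by $f_1,\ldots,f_s$.

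Let $E$ be the corresponding bundle over the torus $T^s$. The tangent direction of $C$ trivializes the vertical tangent bundle over $T^s\times C$, so $e$ lifts to a relative Euler class in
$$H^*(E,T^s\times C)\cong\prod_{i=1}^sH^*(Q_i\times T^{s-1},\partial Q_i\times T^{s-1}),$$
where $Q_i$ is the mapping torus of $f_i|_{F_i}$. The $i$th component of this class is pulled back from $(Q_i,\partial Q_i)$. Its square is zero, because $Q_i$ has dimension three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In the definition of $D_h^n(U)$, allow only $z\in B_n$. By Lemma \ref{lemVanish}, the resulting functionals factor through the quotient Hopf algebra $\cP_\ab(U)$. Lemma \ref{lemProduct} remains true, since a product of abelian cycles is an abelian cycle. The classes provided by Theorem \ref{thm1}, and by Lemma \ref{lemNonzero} for $j\le1$, are combinations of abelian cycles. The proof of Theorem \ref{thm2} therefore applies with $\cP_\ab$ in place of $\cP$, and shows that $V_\lambda$ has multiplicity $m_n^\ab(\lambda)$ in $\psi_n(B_n)$.

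For $g\ge3n$, this argument uses only products of the bounding pair cycles of Lemma \ref{lemNonzero}. It thus gives the same multiplicities for $\psi_n(A_n)$, and so $\psi_n(A_n)=\psi_n(B_n)$.

For $g\ge4n+4$, products of the classes $\kappa_j(v_1,\ldots,v_r)$ span $H^n(\I_g^1)$ \cite[Section 1.3]{Gai}. Then $\psi_n$ is injective, and we conclude that $A_n=B_n$.
\end{proof}

\end{document}
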